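\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Strongly singular integrals and Rolle's theorem]
{Strongly singular integrals along curves and Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laghi and Lyall that strongly singular integrals along well-curved curves in $\R^d$ are bounded on $L^2$ for $\alpha\leq\beta/(d+1)$. After a change of variable, one elementary induction gives both the bound, endpoint included, and its sharpness. We also point out that sharpness for the two-sided operator requires a parity condition on the curve.
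\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

A smooth curve $\gamma:[-1,1]\to\R^d$ with $\gamma(0)=0$ is called \emph{well-curved} if its derivatives at the origin span $\R^d$. For such curves the Hilbert transform
\[\mathcal H_\gamma f(x)=\text{p.v.}\int_{-1}^1 f(x-\gamma(t))\,\frac{dt}{t}\]
acts boundedly on $L^p(\R^d)$, $1<p<\infty$. This theorem of Stein and Wainger \cite{SW} followed work of Fabes and Rivi\`ere \cite{FR} and of Nagel, Rivi\`ere and Wainger \cite{NRW}.

The hypothesis says that the Taylor series of the components of $\gamma$ are linearly independent. Gaussian elimination therefore provides linear coordinates on $\R^d$ in which
\begin{equation}\label{normal}
\gamma_k(t)=t^{a_k}h_k(t),\qquad h_k\text{ smooth},\quad h_k(0)=1,\qquad 1\leq a_1<\dots<a_d.
\end{equation}
The integers $a_k$ are the orders of vanishing at $0$ of the functions $\xi\cdot\gamma$ with $\xi\neq0$. We call them the \emph{orders} of $\gamma$.

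This note concerns the strongly singular operator
\[T_\gamma f(x)=\lim_{\ve\to0}\int_{\ve\leq|t|\leq1}f(x-\gamma(t))\,\frac{e^{i|t|^{-\beta}}}{t|t|^{\alpha}}\,dt,\qquad \alpha\in\R,\quad\beta>0,\]
and its two halves $T_\gamma^+$ and $T_\gamma^-$, in which the integration is restricted to $t>0$ and to $t<0$. We give a new proof of the main theorem of Laghi and Lyall \cite[Theorem 1.1]{LL}, in the following form.

\begin{thm}\label{main}
Let $\gamma$ be well-curved.
\begin{itemize}
\item[(i)] If $\alpha\leq\beta/(d+1)$, then $T_\gamma^+$, $T_\gamma^-$ and $T_\gamma$ are bounded on $L^2(\R^d)$. Their truncations are uniformly bounded and converge strongly.
\item[(ii)] If $\alpha>\beta/(d+1)$, then $T_\gamma^+$ and $T_\gamma^-$ are unbounded on $L^2(\R^d)$. So is $T_\gamma$, provided that at least one order of $\gamma$ is odd (for instance, if $\gamma'(0)\neq0$).
\end{itemize}
\end{thm}

The statement in \cite{LL} has no parity condition, but without one its ``only if'' part is false. Given any even integers $0<a_1<\dots<a_d$, the curve $(t^{a_1},\dots,t^{a_d})$ is well-curved and even. Since the kernel is odd, $T_\gamma=0$ for all $\alpha$ and $\beta$. Thus (ii) covers exactly those sets of orders for which the assertion holds for every curve.

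Following Zielinski \cite{Z}, Chandarana \cite{Ch} found the condition $\alpha\leq\beta/3$ for homogeneous plane curves. For $T_\gamma^+$ along monomial curves with real exponents, sufficiency is due to Chen, Fan, Wang and Zhu \cite{CFWZ} and necessity to Chen, Fan and Zhu \cite{CFZ}. The sharp $L^p$ ranges for these curves were recently obtained in \cite{CFRW,ZCRWF}. We consider only $L^2$ here, and do not revisit the estimates near $L^1$ in \cite{LL}.

The upper bounds in \cite{LL,CFWZ,ZCRWF} begin with a dyadic decomposition in $t$. In \cite{LL} each piece is estimated by a Vandermonde determinant and van der Corput's lemma of orders up to $d+1$, first for monomial curves and then by perturbation. At the endpoint these estimates do not sum. A second, finer estimate is then proved in certain frequency regions, and the pieces are added by almost orthogonality.

None of these steps is needed below. In the variable $u=t^{-\beta/(d+1)}$ the endpoint multiplier is simply $\int e^{i\vp(u)}du$. On a whole half-line, $\vp'$ has boundedly many intervals of monotonicity and is small only on a set of bounded measure, so integration by parts finishes the proof. Both properties come from eliminating the frequency variables one at a time. The same elimination finds the frequencies that show sharpness.

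In \S2 we make the change of variable and prove the elimination lemma. In \S3 we deduce the multiplier estimate and then part (ii).

\emph{Notation.} Constants may depend on $d$, $\alpha$, $\beta$ and $\gamma$, but never on the frequency $\xi$. We write $|E|$ for Lebesgue measure and take $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.

\section{A change of variable and a lemma of Descartes type}

Linear changes of coordinates preserve $L^2$ operator norms, so we assume (\ref{normal}). As $-T_\gamma^-$ is the positive half of the operator along $\gamma(-t)$, the assertions about $T_\gamma^-$ follow from those about $T_\gamma^+$. Put
\[\kappa=\frac{\beta}{d+1},\qquad \sigma=\frac{\alpha}{\kappa}-1,\qquad \Gamma(u)=\gamma(u^{-1/\kappa}).\]
The condition $\alpha\leq\beta/(d+1)$ now reads $\sigma\leq0$.

For any fixed $R\geq1$, the range $|t|\geq R^{-1/\kappa}$ contributes convolution with a finite measure and may be discarded. After the substitution $t=u^{-1/\kappa}$, the truncations of what remains of $\kappa T_\gamma^+$ are
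\begin{equation}\label{S}
S_bf(x)=\int_R^b f(x-\Gamma(u))\,e^{iu^{d+1}}u^\sigma\,du,\qquad b=\ve^{-\kappa}.
\end{equation}
Their Fourier multipliers are
\[m_b(\xi)=\int_R^b e^{i\vp(u)}u^\sigma\,du,\qquad\text{where}\quad \vp(u)=u^{d+1}-\xi\cdot\Gamma(u).\]

\begin{propn}[Uniform Estimate]\label{uniform}
If $R$ is large enough, then
\[A(a,\xi)=\sup_{b>a}\Bigl|\int_a^b e^{i\vp(u)}du\Bigr|\]
is bounded for $a\geq R$ and $\xi\in\R^d$. For each fixed $\xi$ it tends to $0$ as $a\to\infty$.
\end{propn}

This implies Theorem \ref{main}(i). Indeed, if $\sigma\leq0$ then $u^\sigma$ is nonincreasing, and integration by parts gives
\[\Bigl|\int_a^b e^{i\vp(u)}u^\sigma du\Bigr|\leq a^\sigma A(a,\xi)\leq A(a,\xi).\]
So the $m_b$ are uniformly bounded and converge pointwise as $b\to\infty$, and we conclude by Plancherel's theorem and dominated convergence.

If the $\Gamma_k$ were pure positive powers of $u$, the bound in Proposition \ref{uniform} would be a rescaled case of a lemma of Ricci and Stein \cite{RS}, which is also the starting point of \cite{LL}. We use instead the device of dividing by one term and differentiating, familiar from Laguerre's treatment of Descartes' rule of signs \cite{La}; see also P\'olya \cite{Po}.

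Say that a real function $g$, defined for large $u$, has \emph{degree} $r\in\R$ if
\[g(u)=u^r h(u^{-1/\kappa}),\qquad h\text{ smooth near }0,\quad h(0)\neq0.\]
For example, $\Gamma_k$ has degree $-a_k/\kappa$. Such a function has no zeros for large $u$, and degrees add in products and subtract in quotients. From
\[g'(u)=u^{r-1}\bigl(rh(t)-\kappa^{-1}th'(t)\bigr),\qquad t=u^{-1/\kappa},\]
we see that $g'/g\to0$ as $u\to\infty$, and that $g'$ has degree $r-1$ if $r\neq0$.

\begin{lem}\label{key}
Let $g_0,\dots,g_n$ have distinct degrees, and for $\xi\in\R^n$ let
\[F=g_0+\xi_1g_1+\dots+\xi_ng_n.\]
There are constants $R,c,C>0$, depending only on $g_0,\dots,g_n$, with the following properties.
\begin{itemize}
\item[(a)] For every $\xi$, the function $F$ has at most $n$ zeros in $[R,\infty)$.
\item[(b)] If $\deg g_0=n$, then for every $\xi$ the set $\{u\geq R:|F(u)|<c\}$ is covered by $2^n-1$ intervals of length at most $2$.
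\item[(c)] If $\deg g_0=n$, then for every $v\geq R+1$ there is a $\xi$ such that $|F|\leq C$ on $[v-1,v+1]$.
\end{itemize}
\end{lem}

The conclusions persist when $R$ is increased. Part (a) is the classical count of zeros. The removal of short intervals in (b) is modelled on the usual proofs of van der Corput's lemma and its sublevel set version; see \cite[Chapter VIII]{St} and \cite{CCW}.

\begin{proof}
We use induction on $n$. The case $n=0$ is clear, because $g_0$ has no large zeros, and has a finite nonzero limit if its degree is $0$. For $n\geq1$ define
\[Lg=g_n\Bigl(\frac{g}{g_n}\Bigr)'=g'-\frac{g_n'}{g_n}\,g.\]
Then $Lg_n=0$. For $k<n$ the quotient $g_k/g_n$ has nonzero degree, so $\deg Lg_k=\deg g_k-1$. Hence the induction hypothesis applies to
\[LF=Lg_0+\xi_1Lg_1+\dots+\xi_{n-1}Lg_{n-1},\]
and $\deg Lg_0=n-1$ if $\deg g_0=n$. Call the resulting constants $R$, $2c$ and $C/2$. Increase $R$ so that on $[R,\infty)$ all the $g_k$ are smooth, $g_n\neq0$ and $|g_n'/g_n|\leq1/2$. On this half-line,
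\begin{equation}\label{close}
|F'-LF|\leq\tfrac12|F|.
\end{equation}

(a) By Rolle's theorem applied to $F/g_n$, there is a zero of $LF$ between any two zeros of $F$.

(b) Remove from $[R,\infty)$ the $2^{n-1}-1$ intervals that cover $\{|LF|<2c\}$. At most $2^{n-1}$ intervals remain. On each of them $LF$ has constant sign, say $LF\geq2c$, and then (\ref{close}) gives $F'\geq c$ wherever $|F|\leq c$. So $F$ can cross the levels $\pm c$ only upwards. The points where $|F|<c$ therefore form at most one subinterval, and its length is at most $2$. In total we have used at most $(2^{n-1}-1)+2^{n-1}=2^n-1$ intervals.

(c) Choose $\xi_1,\dots,\xi_{n-1}$ so that $|LF|\leq C/2$ on $[v-1,v+1]$. Then choose $\xi_n$, which does not affect $LF$, so that $F(v)=0$. Taking maxima over this interval and using (\ref{close}), we get
\[\max|F|\leq\max|F'|\leq\tfrac12C+\tfrac12\max|F|.\qedhere\]
\end{proof}

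\section{The proofs of Proposition \ref{uniform} and Theorem \ref{main}(ii)}

The components of $\Gamma$ have distinct negative degrees, and hence so do those of $\Gamma'$ and of $\Gamma''$. Lemma \ref{key}, with $n=d$, therefore applies to both
\[\vp'(u)=(d+1)u^d-\xi\cdot\Gamma'(u)\qquad\text{and}\qquad\vp''(u)=(d+1)d\,u^{d-1}-\xi\cdot\Gamma''(u).\]
For $\vp'$ we have $\deg g_0=d$, so parts (b) and (c) are available. This is where the value of $\kappa$ matters. Let $c$ and $C$ be the constants for $\vp'$, and take $R\geq1$ large enough for both functions.

The passage from a sublevel set bound for $\vp'$ to an oscillatory integral bound is standard (see, for example, \cite{Gr}), and runs as follows.

\begin{proof}[Proof of Proposition \ref{uniform}]
By Lemma \ref{key}(b), the set $E=\{u\geq R:|\vp'(u)|<c\}$ has measure at most $2^{d+1}$. By Lemma \ref{key}(a) for $\vp''$, any interval $[a,b]\subset[R,\infty)$ splits into at most $d+1$ intervals on which $\vp'$ is monotone. Thus $[a,b]\setminus E$ is a union of at most $2(d+1)$ nonoverlapping intervals $I$, on each of which $\vp'$ is monotone and $|\vp'|\geq c$. On these,
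\[\Bigl|\int_I e^{i\vp}du\Bigr|=\Bigl|\int_I\frac{(e^{i\vp})'}{\vp'}\,du\Bigr|\leq\frac2c+\int_I\Bigl|\Bigl(\frac1{\vp'}\Bigr)'\Bigr|\,du\leq\frac3c.\]
It follows that
\[A(a,\xi)\leq2^{d+1}+6(d+1)/c.\]
For fixed $\xi$ we have $\vp'(u)\to\infty$. When $a$ is large the same computation applies with no exceptional set and with $\inf_{u\geq a}\vp'(u)$ in place of $c$. Hence $A(a,\xi)\to0$.
\end{proof}

This completes the proof of Theorem \ref{main}(i). For the converse we test the operator on one modulated bump function, in the manner of Knapp's example. Related test functions are used for monomial curves in \cite[\S2.1]{CFRW} and \cite[\S2.1]{ZCRWF}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Now $\sigma>0$. Fix an index $k$, arbitrary in the case of $T_\gamma^+$, and with $a_k$ odd in the case of $T_\gamma$. Increase $R$ so that $|\Gamma|\leq1$ and $\Gamma_k'<0$ on $[R,\infty)$, and so that $h_k(t)>0$ for $|t|\leq R^{-1/\kappa}$.

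Let $v$ be large, and take the $\xi$ given by Lemma \ref{key}(c) for $\vp'$. With $\delta=\min\{1,1/C\}$ and $\lambda=|\Gamma_k'(v)|$ we have
\begin{equation}\label{flat}
|\vp(u)-\vp(v)|\leq1\quad\text{and}\quad \lambda/2\leq|\Gamma_k'(u)|\leq2\lambda\qquad\text{for }|u-v|\leq\delta.
\end{equation}
The second estimate holds because $\Gamma_k'$ is asymptotic to a multiple of a power of $u$. Put $\ell=\delta\lambda/10$ and
\[Q=\{y\in\R^d:|y_k|\leq\ell,\ |y_j|\leq2\text{ for }j\neq k\}.\]
Choose a smooth $\psi$ with $\mathbf 1_{2Q}\leq\psi\leq\mathbf 1_{3Q}$, and let $f(y)=e^{i\xi\cdot y}\psi(y)$.

Suppose that $x\in\Gamma(v)+Q$ and $u\geq R$. If $|u-v|\leq\delta/20$, then $\Gamma(v)-\Gamma(u)\in Q$, so $\psi(x-\Gamma(u))=1$. If $|u-v|\geq\delta$, then (\ref{flat}) and the monotonicity of $\Gamma_k$ give $|\Gamma_k(v)-\Gamma_k(u)|\geq5\ell$, so $\psi(x-\Gamma(u))=0$. Taking the real part of the integral below, we obtain from (\ref{S}) and (\ref{flat}) that
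\[|S_bf(x)|=\Bigl|\int_{v-\delta}^{v+\delta}e^{i(\vp(u)-\vp(v))}\psi(x-\Gamma(u))\,u^\sigma du\Bigr|\geq\frac{\delta\cos1}{10}\,(v-1)^\sigma\]
for all $b\geq v+1$. The value $S_bf(x)$ is the same for all these $b$, so no question of convergence arises. Since $\|f\|_2\leq3^{d/2}|Q|^{1/2}$,
\[\frac{\|\lim_{b\to\infty}S_bf\|_{L^2(\Gamma(v)+Q)}}{\|f\|_2}\geq\frac{\delta\cos 1}{10\cdot3^{d/2}}\,(v-1)^\sigma\longrightarrow\infty\qquad\text{as }v\to\infty.\]
Thus $T_\gamma^+$ is unbounded.

Finally, let $a_k$ be odd, so that $\gamma_k(t)<0$ for $-R^{-1/\kappa}\leq t<0$. As $\Gamma_k'/\Gamma_k\to0$, we have $\Gamma_k(v)>4\ell$ for large $v$. For these $t$ and for $x\in\Gamma(v)+Q$ it follows that $x_k-\gamma_k(t)>3\ell$, and so $f(x-\gamma(t))=0$. Apart from the finite measure already discarded, the negative half of the curve contributes nothing on $\Gamma(v)+Q$. Hence $T_\gamma$ is unbounded too.
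\end{proof}

\begin{rem}
The arguments for $T_\gamma^+$ use only that $\gamma_k(t)=t^{a_k}h_k(t)$ for $t>0$, with $h_k$ as in (\ref{normal}) and distinct positive \emph{real} exponents $a_k$. They therefore also prove the $L^2$ results of \cite{CFWZ,CFZ} quoted in \S1.
\end{rem}

\end{document}
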